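\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dof}{\operatorname{dof}}
\newcommand{\IMSE}{\mathrm{IMSE}}

\title{The learning curve of Gaussian process regression for an arbitrary kernel, design measure and noise level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Abstract}

We study the mean squared error of Gaussian process regression with a random design. The main result is that a deterministic equation, proposed by Malzahn and Opper on heuristic grounds, describes this error for every bounded kernel, every design measure and every noise level. The description holds up to a constant factor in the number of observations, outside a small weighted proportion of the inputs. When the solution decays at most polynomially, we show that it is asymptotically exact if and only if an explicit fourth moment vanishes, and that otherwise the error has no deterministic pointwise equivalent at all. A further moment condition gives the corresponding statements for the integrated error. As an application, we show that for every noise-free Gaussian process a random design is as accurate as any competing design on most inputs, at the price of a constant factor in the budget.

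\paragraph{Keywords:} Gaussian process regression, learning curves, deterministic equivalent, random design, heteroscedastic noise.

\section{Introduction}

Gaussian process regression is a standard way to reconstruct a function in geostatistics, computer experiments and machine learning. Before paying for observations, one wants to know how the error will decrease with their number $n$. This dependence is called the learning curve.

Le Gratiet and Garnier \cite{LG} found its limit when the noise variance is $n\tau$ with $\tau$ fixed. The limit is $\sum_p\tau\lambda_p/(\tau+\lambda_p)$, where the $\lambda_p$ are the eigenvalues of the kernel. They used it to plan simulation budgets, and they noticed that for some one-dimensional kernels a random design has the rate of an optimal one. In their regime each observation carries very little information. An actual experiment may have a noise which is small, heterogeneous or absent, and the formula can then be wrong by a power of $n$.

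Statistical physics offers predictions for this general situation. Sollich and Halees \cite{SH} studied approximations built from the eigenvalues, and showed that the eigenvalues alone cannot determine the curve. Malzahn and Opper \cite{MO} combined the replica method with a variational approximation and obtained an equation for the error at each input. Such mean-field approximations are not always exact, as the case of sparse graphs shows \cite{US}.

The rigorous literature works under restrictions. For bounded kernels, the argument of \cite{MR} loses a factor which diverges as the noise vanishes. Power laws are obtained in \cite{JBM} under bounds on the eigenfunctions. The sharpest results are the deterministic equivalents of \cite{CM,MS,Ch}. They treat fixed target functions and have fast error rates, neither of which we attempt here. However, they assume that quadratic forms of the features concentrate, and \cite{MS} asks for weaker and more interpretable conditions. An equation with input-dependent weights is justified in \cite{Niu} when every observation has a small leverage. We know of no earlier two-sided description for an arbitrary kernel and noise level.

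The main result of this paper is such a description. Theorem \ref{t1} compares the true error with the solution of the Malzahn--Opper equation, with absolute constants and no assumption on the eigenvalues or the eigenfunctions. Theorem \ref{t2} treats the integrated error. Theorems \ref{t3} and \ref{t4} determine when the equation is asymptotically exact. The criterion is computed from the solution of the equation itself. On the practical side, Proposition \ref{p1} extends the observation of \cite{LG} on random designs to every noise-free Gaussian process.

Several tools are borrowed. Exchangeability of leverages is used as in \cite{CLM,MR}. The concavity of the covariance update is used as in Kalman filtering \cite{Sin}. Writing moments of inner products as norms of tensors goes back to \cite{We}, and the leave-one-out resolvent identity is classical in random matrix theory \cite{BZ}.

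We first present the model and the equation. Second, we state the theorems and sketch their proofs. Third, we work out examples. Finally, we turn to budgets and designs. Complete proofs are in Appendix \ref{app}.

\section{Gaussian process regression}

Let $(\mathcal X,\mu)$ be a probability space and $Z$ a centered Gaussian process on $\mathcal X$ with a bounded kernel
\[
k(x,x')=\phi(x)^T\phi(x').
\]
Here $\phi:\mathcal X\to\ell^2$ is measurable and not $\mu$-almost everywhere zero. A Mercer expansion provides such a map. We use matrix notation for operators on $\ell^2$, and $\preceq$ is the order of quadratic forms. An observation at $x$ has an independent Gaussian noise of variance $s(x)$, with $\inf s>0$. We call $(k,\mu,s)$ a model. No constant below depends on $\inf s$, and the noise-free case is obtained as a limit.

For a design $\xi=(x_1,\dots,x_m)$, the Mean Squared Error (MSE) of the best linear unbiased predictor is
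\begin{equation}
v_\xi(x)=\phi(x)^T\Sigma_\xi\phi(x),\qquad
\Sigma_\xi=\Big(I+\sum_{i=1}^m\frac{\phi(x_i)\phi(x_i)^T}{s(x_i)}\Big)^{-1}.
\end{equation}
We write $v_m$ and $\Sigma_m$ when $\xi$ consists of the first $m$ terms of an i.i.d.\ sequence with law $\mu$. The symbol $\E$ is the expectation over this sequence. The Integrated Mean Squared Error is $\IMSE_m=\E\int v_m\,d\mu$.

\paragraph{Example 1 (Replications)} If a simulator with variance $\sigma^2_\varepsilon(x)$ is run $r(x)$ times at each site $x$, then $s=\sigma^2_\varepsilon/r$. Every allocation rule $r$ is therefore covered. The case $s=n\tau$ is the one of \cite{LG}.

\medskip
For a real sample size $t>0$, the Malzahn--Opper equation reads, in our notation,
\begin{equation}\label{MO}
D_t(x)=\phi(x)^TG_t\phi(x),\qquad G_t=(I+M_t)^{-1},\qquad
M_t=t\int\frac{\phi\phi^T}{s+D_t}\,d\mu .
\end{equation}
The design is replaced by its intensity $t\mu$, and the error itself is added to the noise. The solution is unique, decreases with $t$, and is found by iteration (Lemma \ref{l1}). We set
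\begin{equation}
a_t=\frac{D_t}{s+D_t},\qquad \bar a_t=\int a_t\,d\mu,\qquad
d\nu_t=\frac{a_t}{\bar a_t}\,d\mu,\qquad N_t=t\bar a_t .
\end{equation}
The number $N_t=\tr(G_tM_t)=\tr(I-G_t)\le t$ is the effective dimension. The probability measure $\nu_t$ gives the share of each input in it.

\section{The learning curve for an arbitrary model}

\subsection{Order of magnitude}

We measure the deviations of $v_m$ below and above $D_t$ by
\[
\Delta^-(m,t)=\frac1{\bar a_t}\,\E\int\frac{(D_t-v_m)_+}{s+D_t}\,d\mu,\qquad
\Delta^+(m,t)=\frac1{\bar a_t}\,\E\int\frac{(v_m-D_t)_+}{s+v_m}\,d\mu .
\]
These are relative errors. Indeed, let $X\sim\nu_t$ be independent of the design and $0<\varepsilon\le1$. Markov's inequality gives
\begin{equation}\label{prob}
\PP\big(v_m(X)<(1-\varepsilon)D_t(X)\big)\le\frac{\Delta^-}{\varepsilon},\qquad
\PP\big(v_m(X)>(1+\varepsilon)D_t(X)\big)\le\frac{2\Delta^+}{\varepsilon}.
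\end{equation}

\begin{theo}\label{t1}
For every model, every $t>0$ and every integer $m\ge0$,
\begin{equation}
\Delta^-(m,t)\le\frac mt,\qquad\qquad \Delta^+(m,t)\le\frac{4t}{m+1}.
\end{equation}
Moreover, every design $\xi$ of $m$ points satisfies
\begin{equation}\label{any}
\int\frac{(D_t-v_\xi)_+}{s+D_t}\,d\mu\le\frac1t\sum_{x\in\xi}a_t(x)\le\frac mt .
\end{equation}
\end{theo}

Thus $Ct$ observations bring the MSE below $(1+\varepsilon)D_t$, and $t/C$ observations leave it above $(1-\varepsilon)D_t$. Each statement fails with probability at most $8/(\varepsilon C)$.

\medskip
\emph{Sketch of Proof.} In the geometry defined by $G_t$, the normalized features have covariance at most $I/t$. Removing $m$ directions therefore affects a proportion $m/t$ of them. In the other direction, replacing the prior covariance $I$ by $G_t$ lowers the sum of the leverages of any design by at most $N_t$. Hence few design points have a leave-one-out error larger than $D_t$, and exchangeability concludes. $\blacksquare$

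\paragraph{Remark 1} Let a constant noise variance decrease to $0$. Then $D_t$ decreases to a limit $D_t^0$. By Fatou's lemma, the noise-free MSE satisfies
\begin{equation}\label{free}
\int\Big(1-\frac{v_\xi}{D^0_t}\Big)_+d\mu\le\frac mt,\qquad
\E\int\Big(1-\frac{D^0_t}{v_m}\Big)_+d\mu\le\frac{4t}{m+1},
\end{equation}
where an integrand is $0$ when its denominator vanishes. The proportions are now measured by $\mu$ itself. Both rates are attained, up to constants, by the identity kernel on $N$ equally likely points. There $D_t^0=(1-t/N)_+$, and one takes $N$ slightly above $t$ or $N=m$ respectively.

\medskip
The exceptional inputs cannot be ignored in general (Example 4). To integrate over them we use two conditions on the deterministic solution. For some $K\ge1$ and all $t>0$:
\begin{align}
& s+D_{t/2}\le K\,(s+D_t)\quad\text{on }\mathcal X,\tag{H1}\\
& \int D_t(s+D_t)\,d\mu\int\frac{D_t}{s+D_t}\,d\mu\le K\Big(\int D_t\,d\mu\Big)^2.\tag{H2}
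\end{align}
The first says that the decay is at most polynomial. The second prevents rare inputs from carrying the integral. It holds if $s+D_t$ varies over $\mathcal X$ by a factor at most $K$.

\begin{theo}\label{t2}
Under (H1), we have $\E\Sigma_m\preceq G_t$ whenever $m\ge15\,t\log(2K)$. Under (H1) and (H2), there is a constant $C$ depending only on $K$ such that, for all $n\ge1$,
\begin{equation}
C^{-1}\int D_n\,d\mu\ \le\ \IMSE_n\ \le\ C\int D_n\,d\mu .
\end{equation}
\end{theo}

\subsection{Asymptotic exactness}

Equation (\ref{MO}) predicts the posterior correlation $\rho_t$ of two new observations. We define from it a collision index:
\begin{equation}
\rho_t(x,x')=\frac{\phi(x)^TG_t\phi(x')}{\sqrt{(s+D_t)(x)\,(s+D_t)(x')}},\qquad
\chi_t=\frac{t^2}{N_t}\iint\rho_t^4\,d\mu\,d\mu .
\end{equation}
We always have $\chi_t\le\sup a_t^2\le1$. The index is small when no single observation is strongly correlated with a typical input.

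\begin{theo}\label{t3}
For $0<\varepsilon\le1/2$ there is a constant $C_\varepsilon$, depending only on $\varepsilon$, such that for every model and every $t>0$,
\begin{align*}
\Delta^-(m,t)&\le8\varepsilon+C_\varepsilon\chi_t^{1/4}\qquad\text{if }m\le(1-\varepsilon)t,\\
\Delta^+(m,t)&\le8\varepsilon+C_\varepsilon\chi_t^{1/4}\qquad\text{if }m\ge(1+\varepsilon)t.
\end{align*}
\end{theo}

In the next theorem the input space, the kernel, the measure and the noise may all depend on $n$.

\begin{theo}\label{t4}
Consider a sequence of models indexed by $n\to\infty$ and satisfying (H1) with the same $K$. The following statements are equivalent.
\begin{enumerate}
\item[(i)] $\chi_n\to0$.
\item[(ii)] The Malzahn--Opper equation is exact: for every $u>0$,
\[\E\int\frac{|v_{\lfloor un\rfloor}-D_{un}|}{D_n}\,d\nu_n\to0 .\]
\item[(iii)] The MSE is asymptotically deterministic: for every $u>0$,
\[\E\int\frac{|v_{\lfloor un\rfloor}-\E v_{\lfloor un\rfloor}|}{D_n}\,d\nu_n\to0 .\]
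\end{enumerate}
If they hold and (H2) holds with the same $K$, then $\IMSE_n\big/\int D_n\,d\mu\to1$.
\end{theo}

\emph{Sketch of Proof.} The influence of one observation on the MSE is a squared posterior covariance, so the fluctuations are governed by a fourth moment. This moment is a quadratic form on a tensor power, and it is therefore monotone in the covariance operator. This lets us compare the random fourth moment with $\chi_t$ in both directions. For Theorem \ref{t3} we work in a family of regularized models which all have the solution $G_t$, and we remove the regularization by trace identities. $\blacksquare$

\paragraph{Remark 2} If (ii) holds with any deterministic functions in place of $D_{un}$, then (iii) holds. So whenever some deterministic formula gives the MSE asymptotically, equation (\ref{MO}) does.

\section{Examples of learning curves}

\paragraph{Example 2 (Dominant noise)} Let $s$ be constant, $\tau=s/n$, and
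\[D^\circ=\phi^T\Big(I+\tau^{-1}\int\phi\phi^Td\mu\Big)^{-1}\phi,\qquad \theta=\sup D^\circ/s .\]
If $\theta<1$, Lemma \ref{l1} gives $D^\circ\le D_n\le D^\circ/(1-\theta)$, and so $\chi_n\le\theta^2$. Conditions (H1) and (H2) hold with $K=1+\sup k(x,x)/s$. When this is bounded and $\theta\to0$, we obtain $\IMSE_n\sim\sum_p\tau\lambda_p/(\tau+\lambda_p)$. For fixed $\tau$ this is the limit of \cite{LG}.

\paragraph{Example 3 (Mat\'ern kernels at every noise level)} On the torus $[0,1)^d$, take $\mu$ uniform, $s$ constant and $k(x,x')=\sum_{h\in\mathbb Z^d}\lambda_he^{2\pi ih\cdot(x-x')}$. Then $D_t$ is constant and (H2) holds. With $\kappa=(s+D_t)/t$ and $u_h=\lambda_h/(\lambda_h+\kappa)$, equation (\ref{MO}) becomes the scalar equation of \cite{SH}:
\[
t=\frac s\kappa+\mathcal N(\kappa),\qquad \mathcal N(\kappa)=\sum_hu_h=N_t,\qquad D_t=\kappa\,\mathcal N(\kappa).
\]
The collision index is $\chi_t=\|\sum_hu_he^{2\pi ih\cdot x}\|_{L^4}^4/(t^2N_t)$. We consider two spectra, for which we have, when $\kappa\le1/2$:
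\[
\begin{array}{lll}
\text{isotropic:}&\lambda_h\asymp(1+|h|)^{-\alpha},\ \alpha>d,&\mathcal N(\kappa)\asymp\kappa^{-d/\alpha};\\[2pt]
\text{tensorised:}&\lambda_h\asymp\prod_j(1+|h_j|)^{-\alpha},\ \alpha>1,&\mathcal N(\kappa)\asymp\kappa^{-1/\alpha}\log^{d-1}(1/\kappa).
\end{array}
\]
For $\kappa\ge1/2$ we have $\mathcal N(\kappa)\asymp1/\kappa$. Hence $\mathcal N(L\kappa)\le\mathcal N(\kappa)/2$ for some $L\ge2$ and all $\kappa$. This gives (H1) with $K=L/2$ for every $s$.

Take $t=n$ and $s=o(n)$, so that $\kappa\to0$. In the isotropic case, Theorem \ref{t2} gives
\[\IMSE_n\asymp(s/n)^{1-d/\alpha}+n^{1-\alpha/d}.\]
The $u_h$ are bounded below on a cube of about $N_n$ frequencies. Counting the solutions of $h_1+h_2=h_3+h_4$ in this cube gives $\chi_n\gtrsim(N_n/n)^2=a_n^2$, so $\chi_n\asymp a_n^2$. The equation is thus exact if and only if $s\,n^{\alpha/d-1}\to\infty$.

In the tensorised case,
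\[\IMSE_n\asymp(s/n)^{1-1/\alpha}\log^{d-1}(n/s)+n^{1-\alpha}\log^{\alpha(d-1)}n .\]
We apply in each variable the Hardy--Littlewood inequality $\|f\|_{L^4}^4\le C\sum_{h\in\mathbb Z}|\hat f(h)|^4(1+|h|)^2$ \cite[Ch.~XII]{Zy}. Using $n\ge N_n$, we get
\[
\chi_n\lesssim\frac1{N_n^3}\sum_hu_h^4\prod_j(1+|h_j|)^2\lesssim\frac{\kappa^{-3/\alpha}\log^{d-1}(1/\kappa)}{N_n^3}\lesssim\log^{-2(d-1)}(1/\kappa).
\]
For $d\ge2$ the equation is therefore exact however small the noise is.

These conclusions persist for any design density with values in $[1/c,c]$ and any noise function with values in $[s/c,cs]$. By Lemma \ref{l1}, the new $G_t$ lies between the old $G_{c^2t}$ and $G_{t/c^2}$. So (H1) and (H2) still hold, and $\chi_t$ changes by a bounded factor by (\ref{tensor}). The prediction is then given by the full equation (\ref{MO}), and no longer by the scalar one.

\paragraph{Example 4 (The exceptional inputs are needed)} Let $(e_i)_{i\ge0}$ be orthonormal and $L\ge2$. Take one input of mass $1/L$ with feature $e_0$. Take $2L$ further inputs $(i,j)$ of equal mass, $1\le i\le L$, $j\in\{0,1\}$, with features $L^{-1}(e_i+jL^{-1}e_0)$. For $t=L/2$,
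\[
4t\int\frac{\phi\phi^T}{|\phi|^2}\,d\mu\preceq\Big(2+\frac2L\Big)e_0e_0^T+3\sum_{i\ge1}e_ie_i^T\preceq3I .
\]
Lemma \ref{l1} gives $D_t\ge|\phi|^2/4$ for every noise, so $\int D^0_t\,d\mu\ge1/(4L)$. But $m=\lceil L^{2/3}\rceil$ random points contain a pair $(i,0),(i,1)$ except with probability $O(e^{-cL^{1/3}})$. Without noise, such a pair reveals the process at the first input. Hence $\IMSE_m=O(L^{-2})$, although $m\ll t$.

\section{Applications of the learning curve}

\subsection{Comparison of random and optimal designs}

The upper bound of Theorem \ref{t1} is the case $Q=G_t$ of the following statement.

\begin{prop}\label{p1}
For every model and every operator $0\preceq Q\preceq I$,
\[
\E\int\frac{(v_m-\phi^TQ\phi)_+}{s+v_m}\,d\mu\le\frac{4\tr(I-Q)}{m+1}.
\]
In particular, let $v^*$ be the MSE after any $r$ linear observations of $Z$. For the noise-free random design, $X\sim\mu$ and $0<\varepsilon\le1$,
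\begin{equation}\label{opt}
\PP\big(v_m(X)>(1+\varepsilon)\,v^*(X)\big)\le\frac{8r}{\varepsilon m}.
\end{equation}
\end{prop}

The competitor may be an optimal design, any realization of a sequential design, or the first $r$ Karhunen--Lo\`eve coefficients. In each case $8r/(\varepsilon\delta)$ random points match it, input by input, outside a proportion $\delta$ of the inputs. Without noise, a careful design can thus gain more than a constant factor in the budget only on rare inputs. The closest earlier statement we know is in \cite{CGK}. There $2r$ random columns of a matrix fit a constant fraction of the others, within a factor growing with $r$ of the average optimal residual.

\subsection{Budget and replications}

Consider a noise-free model and a target accuracy $\bar\varepsilon$, and put $p=\mu(D^0_t\le\bar\varepsilon)$. By (\ref{free}), $8t/\delta$ random points reach the accuracy $2\bar\varepsilon$ on an expected proportion at least $p-\delta$ of the inputs. No design with at most $\delta t/2$ points reaches $\bar\varepsilon/2$ on a proportion above $p+\delta$.

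The equation also tells when to stop replicating. Let $D_t$ be the solution for a noise function $s$, however small. Let $D'_t$ be the solution for a noise function $s'\le2s+D_t$. Since $2t/(s'+D_t)\ge t/(s+D_t)$, Lemma \ref{l1} gives $D'_{2t}\le D_t$. In Example 1, about $\sigma_\varepsilon^2(x)/D_t(x)$ runs at the site $x$ are therefore enough. In equation (\ref{MO}), lowering the noise further to $s$ is worth at most a doubling of the number of sites.

\section{Conclusion}

The Malzahn--Opper equation locates the error of Gaussian process regression for every model, up to a constant factor in the sample size and outside a small proportion of the inputs. Under polynomial decay it is exact precisely when the collision index vanishes, which is also precisely when the error is asymptotically deterministic. Our results assume a correctly specified prior. When collisions persist we obtain the order of magnitude of the error, but not its limiting distribution.

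\appendix
\section{Proofs of the theorems}\label{app}

\subsection{Preliminaries}

For a bounded measurable $D\ge0$, put $\mathcal T_tD=\phi^T\big(I+t\int\phi\phi^T(s+D)^{-1}d\mu\big)^{-1}\phi$.

\begin{lem}\label{l1}
The map $\mathcal T_t$ has a unique fixed point $D_t$, and its iterates converge to it. If $\mathcal T_tD\le D$ then $D_t\le D$. If $\mathcal T_tD\ge D$ then $D_t\ge D$. Moreover $D_t$ and $G_t$ decrease with $t$.
\end{lem}

\emph{Proof.} The map is order preserving. Let $c=\sup k(x,x)/(s(x)+k(x,x))<1$. If $s+D'\le L(s+D)$ with $L\ge1$, then $\mathcal T_tD'\le L\,\mathcal T_tD$. Hence
\[s+\mathcal T_tD'\le\big(1+c(L-1)\big)(s+\mathcal T_tD).\]
So for any two orbits, the ratio of the functions $s+D$ tends to $1$ uniformly and geometrically. Applied to the orbits of $D$ and $\mathcal T_tD$, this gives convergence to a fixed point. It also gives uniqueness. The comparisons follow by iterating. Finally $\mathcal T_{t'}D_t\le D_t$ for $t'\ge t$, so $D_{t'}\le D_t$ and $M_{t'}\succeq M_t$. $\blacksquare$

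\medskip
For a finite measure $\pi$, put $U_\pi=\int\phi^{\otimes4}d\pi$. Then
\begin{equation}\label{tensor}
\iint\big(\phi(x)^TQ\phi(x')\big)^4d\pi\,d\pi=\langle U_\pi,Q^{\otimes4}U_\pi\rangle .
\end{equation}
This quantity increases with $Q\succeq0$ and with $\pi$. It equals $\chi_tN_t/t^2$ for $Q=G_t$ and $d\pi=(s+D_t)^{-2}d\mu$.

\begin{lem}\label{l2}
Assume (H1). Then $M_{t/2}\succeq M_t/(2K)$, and $G_{t/(1+\eta)}\preceq(1+4K\eta)G_t$ for $0<\eta\le1/(4K)$. When $t$ changes by a bounded factor, so do $G_t$, $\nu_t$ and $\chi_t$.
\end{lem}

\emph{Proof.} The first inequality follows from (\ref{MO}). It gives $G_t\preceq G_{t/2}\preceq2KG_t$, and (\ref{tensor}) then gives the last claim. Next, put
\[T(M)=\int\frac{\phi\phi^T}{s+\phi^T(I+M)^{-1}\phi}\,d\mu .\]
This map is concave on $M\succeq0$, because
\[\frac1{s+\phi^T(I+M)^{-1}\phi}=\min_f\Big\{f^T(I+M)f+\frac{(1-f^T\phi)^2}{s}\Big\}.\]
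Take $\theta=2K\eta$ and $M=(1-\theta)M_t+\theta M_{t/2}$. Since $M_t=tT(M_t)$ for all $t$,
\[tT(M)\succeq M+\theta M_{t/2}\succeq(1+\eta)M .\]
Lemma \ref{l1}, applied to $D=\phi^T(I+M)^{-1}\phi$, gives $M_{t/(1+\eta)}\succeq M\succeq(1-\theta)M_t$. We conclude with $(1-\theta)^{-1}\le1+2\theta$. $\blacksquare$

\paragraph{Leverages.} Consider a prior covariance $Q$ and points with features $\phi_i$ and noise variances $\tau_i$. Let $\Phi$ have rows $\phi_i^T/\sqrt{\tau_i}$. Let $v_i\le\phi_i^TQ\phi_i$ be the MSE at the $i$-th point given the other points. By Schur's formula, the diagonal entries of $(I+\Phi Q\Phi^T)^{-1}$ are $\tau_i/(\tau_i+v_i)$. Hence
\begin{equation}\label{lev}
\dof(Q):=\tr\big[I-(I+\Phi Q\Phi^T)^{-1}\big]=\sum_i\frac{v_i}{\tau_i+v_i}.
\end{equation}
For invertible $Q$ this also equals $\tr[(Q^{-1}+\Phi^T\Phi)^{-1}\Phi^T\Phi]$.

\paragraph{Normalization.} When $t$ is fixed we drop it from the notation and put
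\[
\psi=\frac{G^{1/2}\phi}{\sqrt{s+D}},\qquad |\psi|^2=a,\qquad b=1-a,\qquad A=t\int\psi\psi^Td\mu=I-G .
\]
Thus $0\preceq A\preceq I$ and $\tr A=N$. A prime denotes evaluation at $x'$, so $\rho=\psi^T\psi'$. We have $\rho^2\le aa'$ and $t^2\iint\rho^2=\tr A^2\le N$, whence $\chi\le\sup a^2$. Finally,
\begin{equation}\label{norm}
\frac{v_\xi}{s+D}=\psi^T(G+S)^{-1}\psi,\qquad S=\sum_{x\in\xi}\frac{\psi(x)\psi(x)^T}{b(x)} .
\end{equation}
Ratios with denominator $a$ are set to $0$ where $a=0$.

\subsection{Proof of Theorem \ref{t1}: the lower bound}

Let $P=I-(I+S)^{-1}$. From $G\preceq I$, and from (\ref{lev}) with features $\psi$ and noise $b$,
\begin{equation}\label{P}
(G+S)^{-1}\succeq I-P,\qquad0\preceq P\preceq I,\qquad\tr P\le\sum_{x\in\xi}a(x).
\end{equation}
By (\ref{norm}), $(D-v_\xi)_+/(s+D)\le\psi^TP\psi$. The integral of the right side is $\tr(PA)/t\le\tr P/t$. This proves (\ref{any}). Taking expectations gives $\Delta^-\le m/t$. $\blacksquare$

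\subsection{Proof of Proposition \ref{p1} and of the upper bound in Theorem \ref{t1}}

For any points and noise variances, put $H=I+\Phi\Phi^T$ and $H_Q=I+\Phi Q\Phi^T$. Since $I\preceq H_Q\preceq H$ and $\Phi^TH^{-1}\Phi\preceq I$,
\begin{align}
\dof(I)-\dof(Q)&=\tr(H_Q^{-1}-H^{-1})\le\tr\big[H_Q(H_Q^{-1}-H^{-1})\big]\nonumber\\
&=\tr\big[(I-Q)\Phi^TH^{-1}\Phi\big]\le\tr(I-Q).\label{dofdiff}
\end{align}
Now take any points $x_0,\dots,x_m$. Let $v_i$ be their leave-one-out errors in the original model. Put $s_i=s(x_i)$, $c_i=\phi(x_i)^TQ\phi(x_i)$ and $J=\{i:v_i>c_i\}$.

Keep only the points of $J$, and raise their noise variances to $\tau_i=s_i+c_i$. Both operations increase the leave-one-out errors. So (\ref{lev}) and (\ref{dofdiff}) give
\[
\tr(I-Q)\ge\sum_{i\in J}\Big(\frac{v_i}{\tau_i+v_i}-\frac{c_i}{\tau_i+c_i}\Big)
=\sum_{i\in J}\frac{\tau_i(v_i-c_i)}{(\tau_i+c_i)(\tau_i+v_i)}
\ge\frac14\sum_{i=0}^m\frac{(v_i-c_i)_+}{s_i+v_i}.
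\]
In the last step we used $\tau_i+c_i\le2\tau_i$ and $\tau_i+v_i\le2(s_i+v_i)$ for $i\in J$.

For i.i.d.\ points the $m+1$ terms have the same expectation, and this proves the first claim. The choice $Q=G_t$ gives $\Delta^+\le4t/(m+1)$.

For (\ref{opt}), let $Q$ be the posterior covariance of the competitor. Then $I-Q$ has rank at most $r$, so its trace is at most $r$. Let $s\downarrow0$ and use Fatou's lemma. On the event in (\ref{opt}) the integrand is at least $\varepsilon/2$. $\blacksquare$

\subsection{Proof of Theorem \ref{t2}}

An observation at $x$ maps a covariance $Q$ to $F_x(Q)=Q-Q\phi\phi^TQ/(s+\phi^TQ\phi)$. This map is increasing and concave, because
\[f^TF_x(Q)f=\min_{c\in\mathbb R}\big\{(f-c\phi)^TQ(f-c\phi)+c^2s\big\}.\]
Suppose that $\E\Sigma_j\preceq Q=(I+\theta M_t)^{-1}$ with $0<\theta\le1$. Then $s+\phi^TQ\phi\le(s+D_t)/\theta$. By Jensen's inequality,
\begin{equation}\label{step}
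\E\Sigma_{j+1}\preceq\int F_x(Q)\,d\mu\preceq Q-\frac\theta tQM_tQ\preceq\Big(I+\theta\big(1+\tfrac1t\big)M_t\Big)^{-1}.
\end{equation}
If $\E\Sigma_j\preceq G_{t/2}$, Lemma \ref{l2} lets us start from $\theta=1/(2K)$. We then reach the bound $G_t$ after at most $(t+1)\log(2K)+1$ steps of (\ref{step}). For $t>1/2$ this number is at most $6t\log(2K)$.

For $t\le1/2$ one observation suffices. Indeed $\|I-G_t\|\le N_t\le1/2$, so $D_t\ge|\phi|^2/2$. Hence $M_t\preceq\int\phi\phi^T(s+|\phi|^2)^{-1}d\mu$, and $\E\Sigma_1\preceq I-M_t\preceq G_t$.

For $t>1/2$ we sum over the scales $t,t/2,\dots$. The total is at most $1+12t\log(2K)\le15t\log(2K)$, which proves the first claim. With Lemma \ref{l2} it gives the upper bound on $\IMSE_n$.

For the lower bound take $t=4Kn$. By the Cauchy--Schwarz inequality, the bound $(D_t-v_n)_+\le D_t$, Theorem \ref{t1} and (H2),
\[
\E\int(D_t-v_n)_+\,d\mu\le\Big(\int D_t(s+D_t)\,d\mu\cdot\frac nt\,\bar a_t\Big)^{1/2}\le\frac12\int D_t\,d\mu .
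\]
So $\IMSE_n\ge\frac12\int D_t\,d\mu$, and Lemma \ref{l2} concludes. $\blacksquare$

\subsection{Proof of Theorem \ref{t3}: the regularized model}

Let $\xi$ be a Poisson process of intensity $\omega\mu$. We realize it as the first $|\xi|$ terms of the i.i.d.\ sequence, where $|\xi|$ is an independent Poisson variable of mean $\omega$. For bounded measurable $f$ and $F$, put $\partial_xF=F(\xi+x)-F(\xi)$. We use the Mecke equation and the two variance bounds given by the Fock space representation \cite[Ch.~4 and 18]{LP}:
\begin{gather}
\E\sum_{x\in\xi}f(x,\xi-x)=\omega\,\E\int f(x,\xi)\,d\mu,\label{mecke}\\
\omega\int(\E\,\partial_xF)^2d\mu\ \le\ \Var F\ \le\ \omega\int\E(\partial_xF)^2d\mu.\label{var}
\end{gather}

Fix $t$ and $\delta,\eta\in(0,1/2]$. Take $\gamma=1+\eta$ and $\omega=(1-\delta)\gamma t\le2t$. Define
\[
B_\delta=G+\delta A,\qquad R^{\delta\eta}=\Big(B_\delta+\sum_{x\in\xi}\frac{\psi\psi^T}{b+\eta}\Big)^{-1},\qquad q^{\delta\eta}=\psi^TR^{\delta\eta}\psi .
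\]
We also use this notation with a superscript $0$, always with the same $\xi$. In particular $q^{00}=v_\xi/(s+D)$. Write $R=R^{\delta\eta}$, $q=q^{\delta\eta}$ and $w=b+\eta+q\ge\eta$. Write $\bar R$, $\bar q$, $\bar w$ for their expectations. The intensity has been chosen so that
\begin{equation}\label{same}
B_\delta+\frac\omega\gamma\int\psi\psi^Td\mu=I .
\end{equation}
We have $R\preceq I/\delta$. Jensen's inequality gives $\bar R\succeq(I+2A/\eta)^{-1}\succeq\eta I/3$.

\begin{lem}\label{l3}
We have $e:=\bar a^{-1}\E\int|q-a|\,d\mu\le C\chi^{1/4}$, where $C$ depends only on $\delta$ and $\eta$.
\end{lem}

\emph{Proof.} We first bound the fluctuations. By the Sherman--Morrison formula,
\begin{equation}\label{infl}
\partial_{x'}q(x)=-(\psi^TR\psi')^2/w' .
\end{equation}
Put $U=\int\psi^{\otimes4}d\mu$ and $U_1=\int a^{-1}\psi^{\otimes4}d\mu$. Then
\[
\|U\|^2=\iint\rho^4=\frac{\chi N}{t^2},\qquad\|U_1\|^2=\iint\frac{\rho^4}{aa'}\le\iint\rho^2\le\frac N{t^2}.
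\]
The upper bound in (\ref{var}) now gives
\begin{equation}\label{V}
V:=t\int\frac{\Var q}{a}\,d\mu\le\frac{t\omega}{\eta^2}\,\E\langle U_1,R^{\otimes4}U\rangle\le\frac{2N\sqrt\chi}{\eta^2\delta^4}.
\end{equation}

We next identify the mean. We have $R(\xi+x)\psi/(b+\eta)=R(\xi)\psi/w$ at the point $x$. Take the expectation of $RR^{-1}=I$ and use (\ref{mecke}):
\[I=\bar RB_\delta+\omega\,\E\int\frac{R\psi\psi^T}{w}\,d\mu .\]
Together with (\ref{same}), this yields
\begin{equation}\label{mean}
\bar R-I=\omega\,\E\int R\psi\psi^T\Big(\frac1\gamma-\frac1w\Big)d\mu .
\end{equation}
In particular $\bar R-I$ is trace class. Put $W=I-\bar R^{-1}$ and $Y=(\bar R-I)^2\bar R^{-1}\succeq0$. Note that $\bar w-\gamma=\psi^T(\bar R-I)\psi$. Multiply (\ref{mean}) by $W$, take the trace, and add and subtract $1/\bar w$:
\[
\tr Y=\frac\omega\gamma\int\frac{(\bar w-\gamma)^2}{\bar w}\,d\mu+\omega\,\E\int\psi^TWR\psi\ \frac{q-\bar q}{w\bar w}\,d\mu .
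\]
By the Cauchy--Schwarz inequality, $(\bar w-\gamma)^2\le(\psi^T\bar R\psi)(\psi^TY\psi)\le\bar w\,\psi^TY\psi$. So the first term is at most $(1-\delta)\tr(YA)\le(1-\delta)\tr Y$.

Since $a\le1$ and $W^2=Y\bar R^{-1}\preceq3Y/\eta$, the second term is at most
\[
Ct\,\E\int|W\psi|\,\frac{|q-\bar q|}{\sqrt a}\,d\mu\le C(V\tr W^2)^{1/2}\le C(V\tr Y)^{1/2}.
\]
Hence $\tr Y\le CV$. Finally $(\bar q-a)^2\le a\,\psi^T(\bar R-I)^2\psi$, so
\[t\int\frac{(\bar q-a)^2}{a}\,d\mu\le\tr(\bar R-I)^2\le\frac{\tr Y}\delta\le CV .\]
With (\ref{V}) we get $\E\int(q-a)^2a^{-1}d\mu\le C\bar a\sqrt\chi$. The Cauchy--Schwarz inequality concludes. $\blacksquare$

\subsection{Proof of Theorem \ref{t3}: removal of the regularization}

Let $d^{\delta\eta}=\tr(I-R^{\delta\eta}B_\delta)$. By (\ref{lev}) and (\ref{mecke}),
\begin{equation}\label{Ed}
\E\,d^{\delta\eta}=\omega\,\E\int\frac{q^{\delta\eta}}{b+\eta+q^{\delta\eta}}\,d\mu .
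\end{equation}
The same identity holds with $\delta$ or $\eta$ replaced by $0$, the intensity being unchanged. We also use that a Poisson variable with integer mean $m$ has median $m$ \cite{Choi}.

\paragraph{The bound on $\Delta^-$.} Take $\delta=\varepsilon$ and $\eta=\varepsilon^2$, so that $(1-\varepsilon)t\le\omega\le t$. We have $q^{\delta0}\le q$ and $q^{\delta0}\le q^{00}$. Moreover
\[
\frac q{b+q}-\frac q{b+\eta+q}\le4\eta a+4|q-a| .
\]
Indeed, if $q\ge a/2$ then $b+q\ge1/2$ and the left side is at most $4\eta q$. Otherwise it is at most $a\le2|q-a|$.

Now $R-R^{\delta0}\succeq0$, $A\preceq B_\delta/\delta$ and $\tr[(R-R^{\delta0})B_\delta]=d^{\delta0}-d^{\delta\eta}$. So (\ref{Ed}) gives
\[
\E\int(q-q^{\delta0})\,d\mu=\frac{\E\tr[(R-R^{\delta0})A]}t\le\frac{\E(d^{\delta0}-d^{\delta\eta})}{\delta t}\le\frac{4(\eta+e)}\delta\,\bar a .
\]
Since $(a-q^{00})_+\le|a-q|+(q-q^{\delta0})$, we obtain
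\[\E\int\frac{(D-v_\xi)_+}{s+D}\,d\mu\le\Big(4\varepsilon+\frac{5e}\varepsilon\Big)\bar a .\]
The function $j\mapsto\Delta^-(j,t)$ is nondecreasing, and $\PP(|\xi|\ge m)\ge1/2$ for $m\le\omega$. Therefore $\Delta^-(m,t)\le8\varepsilon+10e/\varepsilon$.

\paragraph{The bound on $\Delta^+$.} Take $\eta=\varepsilon$ and $\delta=\varepsilon^2$, so that $t\le\omega\le(1+\varepsilon)t$. We have $q^{0\eta}\ge q$ and $q^{0\eta}\ge q^{00}$. Since $R^{0\eta}-R\succeq0$,
\[
d^{0\eta}-d^{\delta\eta}=\delta\tr(RA)-\tr[(R^{0\eta}-R)G]\le\delta\tr(RA)=\delta t\int q\,d\mu .
\]
Put $h(y)=y/(b+\eta+y)$. By (\ref{Ed}),
\[\E\int\big(h(q^{0\eta})-h(q)\big)\,d\mu\le\delta(1+e)\bar a .\]
For $y>a$ we have $b+y\ge1$, and hence
\[h(y)-h(a)=\frac{(b+\eta)(y-a)}{\gamma(b+\eta+y)}\ge\frac\eta4\cdot\frac{y-a}{b+y}.\]
The function $h$ is increasing and $\eta^{-1}$-Lipschitz, so
\[
\frac{(v_\xi-D)_+}{s+v_\xi}=\frac{(q^{00}-a)_+}{b+q^{00}}\le\frac4\eta\Big(h(q^{0\eta})-h(q)+\frac{|q-a|}\eta\Big).
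\]
The expected integral of the right side is at most $(4\varepsilon+8e/\varepsilon^2)\bar a$. The function $j\mapsto\Delta^+(j,t)$ is nonincreasing, and $\PP(|\xi|\le m)\ge1/2$ for $m\ge\omega$. Therefore $\Delta^+(m,t)\le8\varepsilon+16e/\varepsilon^2$. Lemma \ref{l3} concludes in both cases. $\blacksquare$

\subsection{Proof of Theorem \ref{t4}}

Constants now depend only on $K$ and $u$, and $n$ is large. Split $\lfloor un\rfloor$ points into three nearly equal blocks. The MSE is at most the minimum of the three independent errors given by the blocks, so its cube is at most their product. Theorem \ref{t2} and Lemma \ref{l2} then give
\begin{equation}\label{mom}
\E\,v_m(x)^3\le C\,D_n(x)^3\qquad\text{for all }x\text{ and all }m\ge\lfloor un\rfloor .
\end{equation}

\paragraph{(i) implies (ii).} Let $m=\lfloor un\rfloor$ and let $\varepsilon$ be small. Put $t_+=un/(1-\varepsilon)$ and $t_-=un/(1+2\varepsilon)$. By Lemma \ref{l2}, we have $\chi_{t_\pm}\to0$ and $D_{t_\pm}=(1+O(\varepsilon))D_{un}$, and the measures $\nu_{t_\pm}$ are comparable to $\nu_n$. Apply Theorem \ref{t3} to $\Delta^-(m,t_+)$ and $\Delta^+(m,t_-)$, then (\ref{prob}) with threshold $\sqrt\varepsilon$. For $X\sim\nu_n$ this gives
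\[\PP\big(|v_m(X)/D_{un}(X)-1|>C\sqrt\varepsilon\big)\le C\sqrt\varepsilon+o(1).\]
So the ratio tends to $1$ in probability, and in mean by (\ref{mom}).

\paragraph{(ii) implies (iii).} We have $\E|v_m-\E v_m|\le2\,\E|v_m-D_{un}|$.

\paragraph{(iii) implies (i).} We normalize at $t=n$. Fix $u\in(0,1)$ and an integer $J\ge1$. For $0\le j\le J$ put
\[m_j=\lfloor u(1+j/J)n\rfloor,\qquad f_j=\E v_{m_j}/D_n .\]
The functions $f_j$ decrease with $j$ and are bounded by (\ref{mom}). So for some $j=j(n)<J$ we have $\int(f_j-f_{j+1})\,d\nu_n\le C/J$. Let $\xi$ be the Poisson process with $\omega=(m_j+m_{j+1})/2$.

Outside an event whose probability is exponentially small in $n$, we have $v_{m_{j+1}}\le v_\xi\le v_{m_j}$. This event contributes $o(1)$ to the moments below, because $v_\xi\le|\phi|^2\le2D_{1/2}\le Cn^CD_n$ by Lemma \ref{l2}. Hence (\ref{mom}) and (iii) give
\[
\E(v_\xi/D_n)^3\le C,\qquad\E\int|v_\xi/D_n-f_j|\,d\nu_n\le C/J+o(1).
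\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{small}
\int\Var(v_\xi/D_n)\,d\nu_n\le CJ^{-1/2}+o(1).
\end{equation}

Now let $R=(G+S)^{-1}$, $q=\psi^TR\psi=a\,v_\xi/D_n$ and $w=b+q$. Then $\E w\le C$ and (\ref{infl}) holds. The Cauchy--Schwarz inequality gives
\[\E\big[(\psi^TR\psi')^2/w'\big]\ge(\psi^T\bar R\psi')^2/\E w' .\]
The lower bound in (\ref{var}) therefore yields
\begin{equation}\label{chaos}
n^2\iint(\psi^T\bar R\psi')^4\le Cn\int\Var q\,d\mu\le CN\int\Var(v_\xi/D_n)\,d\nu_n .
\end{equation}
By (\ref{P}), the operator $\bar P=\E P$ satisfies $I\preceq\bar R+\bar P$, $0\preceq\bar P\preceq I$ and $\tr\bar P\le\omega\bar a\le2uN$. Thus
\[
n^2\iint(\psi^T\bar P\psi')^4\le n^2\iint(\psi^T\bar P\psi')^2=\tr(\bar PA\bar PA)\le2uN .
\]
The monotonicity in (\ref{tensor}), applied to $\psi$, gives
\[
\chi_nN\le n^2\iint\big(\psi^T(\bar R+\bar P)\psi'\big)^4\le8n^2\iint(\psi^T\bar R\psi')^4+16uN .
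\]
With (\ref{small}) and (\ref{chaos}) we obtain $\limsup\chi_n\le CJ^{-1/2}+16u$. Let $J\to\infty$, and then $u\to0$.

\paragraph{The integrated error.} Put $f=\E|v_n/D_n-1|$. This function is bounded by (\ref{mom}), so (ii) gives $\int f^2d\nu_n\to0$. By the Cauchy--Schwarz inequality and (H2),
\[
\Big|\IMSE_n-\int D_n\,d\mu\Big|\le\int fD_n\,d\mu\le\Big(K\int f^2d\nu_n\Big)^{1/2}\int D_n\,d\mu .\qquad\blacksquare
\]

\end{document}
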